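\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}
\newtheorem*{question}{Question}

\newcommand{\Avoid}{\textsc{Avoid}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Range}{Range}

\title{Range Avoidance for Local Circuits:\\ Simpler Proofs of Hardness and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\NC^0_k$-\Avoid{} problem, one is given a circuit with $n$ inputs and $m>n$ outputs, each reading at most $k$ inputs, and must find a string that the circuit never produces. Gajulapalli, Golovnev, Nagargoje, and Saraogi (RANDOM 2023) proved two main theorems about this problem. First, solving it for $k=3$ and $m=n+O(n^{2/3})$ yields rigid matrices and super-linear circuit lower bounds. Second, it has a deterministic polynomial-time algorithm when $m\geq n^{k-1}/\log n$.

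We give short proofs of both theorems, including their quantitative forms. The hardness proof is reduced to one formula and one rewriting rule. The algorithm is replaced by a different one, which maintains a single matrix and chooses each output bit by comparing two determinants. Its analysis resembles that of the perceptron and needs only $m\geq c_k\, n^{\lfloor k/2\rfloor}$. In particular, $\NC^0_3$-\Avoid{} is solvable in polynomial time at linear stretch, where the best previous bound we know of is $O(n\log n)$.
\end{abstract}

\section{Introduction}

A circuit $C\colon\{0,1\}^n\to\{0,1\}^m$ with \emph{stretch} $m>n$ misses at least half of all $m$-bit strings. Range Avoidance (\Avoid{}), introduced by Kleinberg, Korten, Mitropolsky, and Papadimitriou~\cite{KKMP21}, asks us to find one of them. Korten~\cite{Kor21} showed that many open explicit construction problems reduce to it.

Much of this difficulty survives in $\NC^0_k$-\Avoid{}, where every output reads at most $k$ inputs. Ren, Santhanam, and Wang~\cite{RSW22} and Guruswami, Lyu, and Wang~\cite{GLW22} reduced explicit construction problems to the case $k=4$, while the case $k=2$ is solvable in polynomial time~\cite{GLW22}. Gajulapalli, Golovnev, Nagargoje, and Saraogi~\cite{GGNS23} then showed that $k=3$ with stretch $n+O(n^{2/3})$ already captures the construction of rigid matrices. They also gave a polynomial-time algorithm for every $k\geq3$ and stretch $n^{k-1}/\log n$.

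Several algorithms have followed. Kuntewar and Sarma~\cite{KS25} treated monotone $\NC^0_3$ circuits, and Huang, Li, and Zhong~\cite{HLZ26} gave subexponential-time algorithms for stretch $n^{1+\eps}$. Korten, Pitassi, and Impagliazzo~\cite{KPI25} connected the problem to the refutation of XOR formulas with pseudorandom right-hand sides. Building on this, Guruswami, Lyu, and Yuan~\cite{GLY25} reached stretch $O_k(n^{(k-1)/2}\log n)$ in polynomial time.

Both routes to a general polynomial-time algorithm have several stages. The proof in~\cite{GGNS23} finds a dense part of the circuit by a hypergraph argument and branches over all assignments to its shared inputs. It then shrinks a union of affine subspaces, using a case analysis of two-input gates. The proof in~\cite{GLY25} reduces to semi-random XOR refutation, applies the trace method, and derandomizes with almost independent sample spaces.

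\begin{question}
Do the theorems of~\cite{GGNS23} have direct proofs, and can a direct algorithm compete with those based on refutation?
\end{question}

\subsection{Our Results}

We begin with the hardness theorem of~\cite{GGNS23}.

\begin{thm}\label{thm:one}
Let $c$ be any constant. If $\NC^0_3$-\Avoid{} with stretch $n+cn^{2/3}$ is in $\FP$ (resp.\ $\FP^\NP$), then one can construct in $\FP$ (resp.\ $\FP^\NP$) matrices $M\in\F_2^{n\times n}$ such that $x\mapsto Mx$ requires linear $\NC^1$ circuits of size $\Omega(n\log\log n)$.
\end{thm}

Theorem~\ref{thm:rigid} gives the whole trade-off between stretch and rigidity. The simplification here is one of execution, as the two underlying ideas are inherited. They are to encode sparse rows by outer products~\cite{GGNS23}, and to break up long sums with auxiliary bits~\cite{AIK06,RSW22}. We do without the hypergraph encoding of sparse vectors, and a single rule with a one-line proof replaces the construction and verification of a perfect encoding. As in~\cite{GGNS23}, the final step is Valiant's theorem, which is the only outside result we use.

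Our main contribution is a new proof of the algorithmic theorem of~\cite{GGNS23}. It also gives a stronger statement.

\begin{thm}\label{thm:two}
For every constant $k\geq3$, $\NC^0_k$-\Avoid{} is solvable in deterministic polynomial time when $m\geq16^{k+3}n^{\lfloor k/2\rfloor}$. Consequently, it is solvable in deterministic time $2^{O(n^{k-1}/m)}\poly(m)$ for all $m>n$, and in polynomial time for $m\geq n^{k-1}/\log n$.
\end{thm}

The proof consists of two short lemmas and one potential function. The algorithm takes the outputs in any order, with no search for structure in the circuit, no branching, and no pseudorandomness. For odd $k$, it removes the factor $\log n$ from the bound of~\cite{GLY25}, which to our knowledge is new. For even $k$, their bound remains better. Our constants, including the one hidden in the exponent, are much larger than those of~\cite{GGNS23}.

\subsection{Proof Overview}

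\paragraph{Hardness of $\NC^0_3$-\Avoid{}.}
Name each column of an $n\times n$ matrix by two digits in base $\lceil\sqrt n\rceil$. A nonzero entry in a row is then located by a product of two indicator bits, one for each digit. Thus the sparse part of a non-rigid matrix, like its low-rank part, is a sum of products of pairs of variables. To make these sums local, we repeatedly replace an output $h+h'$ by two outputs $h+z$ and $h'+z$, where $z$ is a new input. This never changes $m-n$.

\paragraph{Algorithm for $\NC^0_k$-\Avoid{}.}
Write bits as $\pm1$, and let $v(x)$ list the $N$ monomials of degree at most $\lfloor k/2\rfloor$. For $k=3$, this is just $(1,x_1,\ldots,x_n)$. Outputs that are parities are handled by Gaussian elimination. Any other output keeps its sign when its top Fourier coefficient is deleted, so it is the sign of a quadratic form in $v(x)$. This use of the top coefficient is taken from~\cite{GLY25}.

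We maintain a positive definite matrix $M$. Given the form $A$ of the next output, we move to whichever of $M+A$ and $M-A$ has the larger determinant. We then fix the output bit so that, on every input consistent with it, this move decreases the form $M$. For a step of size $\eps$, the decrease has order $\eps$, while $\log\det M$ loses only $O(\eps^2)$. This estimate can fail only if $M^{-1}$ has a large diagonal entry, and in that case increasing the same entry of $M$ makes even more progress. After $O(N)$ steps, a consistent input would contradict the positive definiteness of $M$.

The closest precedent for this potential is the work of Christiano~\cite{Chr14}. He used a log-determinant regularizer to remove a logarithmic factor from the regret of online local learning. His algorithm solves a convex program over positive semidefinite matrices in each round, and its analysis uses the entropy of Gaussians. For \Avoid{}, we get to choose the signs, so an estimate of $\det(M+A)\det(M-A)$ suffices. Greedy matrix potentials are also familiar from spectral sparsification~\cite{BSS12} and graph signing~\cite{Bei26}.

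\subsection{Open Problems}

For $k=3$, the two theorems leave only the range between $n+O(n^{2/3})$ and $O(n)$.

\begin{openproblem}
Is $\NC^0_3$-\Avoid{} with stretch $(1+\gamma)n$ in $\FP$ for every constant $\gamma>0$?
\end{openproblem}

For even $k$, we lose by rounding the odd degree $k-1$ up to $k$.

\begin{openproblem}
Is there an equally simple algorithm for even $k\geq4$ and stretch $O(n^{(k-1)/2})$?
\end{openproblem}

\subsection{Structure}

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:hard} and~\ref{sec:alg} prove Theorems~\ref{thm:one} and~\ref{thm:two}, and are independent of each other. Appendix~\ref{sec:app}, which neither proof needs, gives a second algorithm for $k\geq4$ that has small constants and uses only Gaussian elimination.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. The locality $k$ is a constant, on which $O(\cdot)$ may depend. For a real matrix $A$, we write $\|A\|_1$ for the sum of the absolute values of its entries. The matrix $E_{S,T}$ has a one in position $(S,T)$ and zeros elsewhere.

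\subsection{Circuits and Matrix Rigidity}

In an $\NC^0_k$ circuit, each output is an arbitrary function of at most $k$ inputs. A \emph{linear $\NC^1$ circuit} has depth $O(\log n)$ and consists of fan-in-two XOR gates, possibly negated.

\begin{definition}
A matrix $M\in\F_2^{n\times n}$ is \emph{$(r,s)$-rigid} if it is not the sum of a matrix of rank at most $r$ and a matrix with at most $s$ nonzero entries in each row.
\end{definition}

\begin{theorem}[\cite{Val77}]\label{thm:valiant}
Let $\alpha,\beta>0$ be constants. If $M_n\in\F_2^{n\times n}$ is $(\alpha n,n^\beta)$-rigid for all large $n$, then linear $\NC^1$ circuits for $x\mapsto M_nx$ have size $\Omega(n\log\log n)$.
\end{theorem}

\subsection{Range Avoidance for Circuits}

\begin{definition}
An instance of $\NC^0_k$-\Avoid{} is an $\NC^0_k$ circuit $C\colon\{0,1\}^n\to\{0,1\}^m$ with $m>n$, and a solution is any $y\in\{0,1\}^m\setminus\Range(C)$. In degree-$2$-\Avoid{}, the outputs are instead polynomials over $\F_2$ of degree at most two.
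\end{definition}

A partial assignment to the outputs that no input attains can be completed to a solution arbitrarily. In particular, an algorithm for one stretch also handles every larger stretch.

\section{Hardness of \texorpdfstring{$\NC^0_3$-\Avoid{}}{NC03-Avoid}}\label{sec:hard}

In this section, circuits compute over $\F_2$. We first show that long sums can be broken up without changing the difference between the numbers of outputs and inputs.

\begin{lemma}\label{lem:split}
Let $g\colon\F_2^a\to\F_2^b$, where $b>a$ and each output is a sum of $t\geq1$ products of two inputs. Then \Avoid{} for $g$ reduces in polynomial time to \Avoid{} for an $\NC^0_3$ circuit with $a'$ inputs and $b'$ outputs, where $b'-a'=b-a$ and $b'\leq2tb$.
\end{lemma}

\begin{proof}
To \emph{split} an output $h+h'$, replace it by the two outputs $h+z$ and $h'+z$, where $z$ is a new input. Given a solution for the new circuit, replace its two corresponding bits $y,y'$ by $y+y'$. The result is a solution for the old circuit: if $x$ were a preimage of it, then $x$ together with $z=h(x)+y$ would be a preimage of the given solution.

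In each output of $g$, split off the $t$ products one at a time. This creates $t$ outputs that read three inputs each, and leaves a sum of $t$ new inputs. While this sum has more than three terms, split off two of them, which shortens it by one. We use at most $2t-1$ splits per output of $g$, and each split adds one input and one output.
\end{proof}

It remains to write down a map whose range contains all non-rigid matrices.

\begin{theorem}\label{thm:rigid}
Fix $1/2\leq\delta\leq1$ and an integer $c\geq1$, and let $\eta=1/(10c^2)$. For large $n$, there are deterministic polynomial-time reductions
\begin{enumerate}
\item from finding an $(\eta n^\delta,\eta\sqrt n)$-rigid matrix to $\NC^0_3$-\Avoid{} with stretch $m(a)=a+ca^{2/(2+\delta)}$;
\item from finding an $(n^\delta/10,n^{\delta-1/2}/10)$-rigid matrix to degree-$2$-\Avoid{} with stretch $m(a)=2a^{2/(1+\delta)}$.
\end{enumerate}
\end{theorem}

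\begin{proof}
Let $q=\lceil\sqrt n\rceil\leq1.1\sqrt n$, and name the $n$ columns by distinct pairs $j=(j_1,j_2)\in[q]^2$. For integers $r$ and $s$, define a map $g$ with $a=2rn+2snq$ inputs and $n^2$ outputs by
\[
g_{i,j}(L,R,U,V)=\sum_{\ell=1}^{r}L_{i,\ell}R_{\ell,j}+\sum_{\ell=1}^{s}U_{i,\ell,j_1}V_{i,\ell,j_2}\,.
\]
The first sum produces every matrix of rank at most $r$. The second produces every matrix with at most $s$ ones per row: if the $\ell$th one of row $i$ is in column $j$, set $U_{i,\ell,j_1}=V_{i,\ell,j_2}=1$, and set all remaining entries of $U$ and $V$ to zero. Hence every matrix outside $\Range(g)$ is $(r,s)$-rigid.

For the first part, take $r=\lfloor\eta n^\delta\rfloor$ and $s=\lfloor\eta\sqrt n\rfloor$, so that $a\leq0.42n^2$. Lemma~\ref{lem:split} with $t=r+s$ gives an $\NC^0_3$ circuit with $a'\leq b'\leq4\eta n^{2+\delta}$. Its stretch is large enough, because
\[
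c\,(a')^{2/(2+\delta)}\leq c\,(4\eta)^{2/3}n^2\leq0.4^{2/3}n^2<0.58n^2\leq b'-a'\,.
\]

For the second part, use $g$ itself, with $r=\lfloor n^\delta/10\rfloor$ and $s=\lfloor n^{\delta-1/2}/10\rfloor$. Then $a\leq n^{1+\delta}/2$, and so $2a^{2/(1+\delta)}\leq n^2$.
\end{proof}

Since $\sqrt n\geq n^{\delta-1/2}$, the case $c=1$ recovers both rigidity trade-offs of~\cite{GGNS23}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $c$ is a positive integer. The first part of Theorem~\ref{thm:rigid} with $\delta=1$ gives matrices that are $(\eta n,n^{1/3})$-rigid for large $n$. Now apply Theorem~\ref{thm:valiant}.
\end{proof}

\section{Algorithms for \texorpdfstring{$\NC^0_k$-\Avoid{}}{NC0k-Avoid}}\label{sec:alg}

In this section, bits are $\pm1$ and matrices are real. Write $x_S=\prod_{j\in S}x_j$, and call the functions $\pm x_S$, including the constants, \emph{parities}. Let $d=\lfloor k/2\rfloor$ and $\eps=4^{-k}/25$. Our matrices are indexed by the $N\leq2n^d$ subsets of $[n]$ of size at most $d$. For such a matrix $A$, define
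\[
A[x]=v(x)^{\top}A\,v(x)+\tr A\,,\qquad\text{where } v(x)=(x_S)_{|S|\leq d}\in\{\pm1\}^N.
\]
Note that $A[x]$ is linear in $A$. First, we express each non-parity output as the sign of some $A[x]$.

\begin{lemma}\label{lem:sign}
Let $f\colon\{\pm1\}^n\to\{\pm1\}$ read at most $k$ inputs and not be a parity. Then one can compute in polynomial time a symmetric matrix $A_f$ such that $\|A_f\|_1\leq\eps$ and $f(x)\,A_f[x]\geq50\eps^2$ for all $x$.
\end{lemma}

\begin{proof}
Let $K$ be the set of inputs that $f$ reads. Expand $f=\sum_{U\subseteq K}c_Ux_U$, where $c_U=\mathbb{E}_x[f(x)x_U]\in[-1,1]$. Since $f(x)x_K$ is a non-constant function of at most $k$ bits, $|c_K|\leq1-2^{1-k}$. Therefore
\[
f(x)\sum_{U\subsetneq K}c_Ux_U=1-c_Kf(x)x_K\geq2^{1-k}.
\]
Every nonempty $U\subsetneq K$ has size at most $k-1\leq2d$, so it is a disjoint union of sets $S\neq T$ of size at most $d$. Put $B_U=(E_{S,T}+E_{T,S})/2$, and put $B_\emptyset=E_{\emptyset,\emptyset}/2$. In both cases $B_U[x]=x_U$ and $\|B_U\|_1\leq1$. Thus $A_f=2^{-k}\eps\sum_{U\subsetneq K}c_UB_U$ satisfies $\|A_f\|_1\leq\eps$ and $f(x)A_f[x]\geq2\cdot4^{-k}\eps=50\eps^2$.
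\end{proof}

Next, we show that one of two opposite small steps nearly preserves the determinant.

\begin{lemma}\label{lem:det}
Let $M$ be positive definite, with all diagonal entries of $M^{-1}$ at most $7$. Let $A$ be symmetric with $\|A\|_1\leq\eps$. Then $M+A$ and $M-A$ are positive definite, and one of them has determinant at least $2^{-49\eps^2}\det M$.
\end{lemma}

\begin{proof}
Since $M^{-1}$ is positive definite, all of its entries are at most $7$ in absolute value. So the eigenvalues $\lambda_j$ of the symmetric matrix $B=M^{-1/2}AM^{-1/2}$ satisfy
\[
\sum_j\lambda_j^2=\tr(M^{-1}AM^{-1}A)\leq49\|A\|_1^2\leq49\eps^2\leq1/2\,.
\]
Hence $M\pm A=M^{1/2}(I\pm B)M^{1/2}$ are positive definite. Using $1-u\geq4^{-u}$ for $0\leq u\leq1/2$,
\[
\frac{\det(M+A)}{\det M}\cdot\frac{\det(M-A)}{\det M}=\prod_j(1-\lambda_j^2)\geq4^{-49\eps^2}.\qedhere
\]
\end{proof}

We can now state and analyze the algorithm. Let $R=2N/\eps^2=1250\cdot16^kN$.

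\begin{algorithm}[ht]
\caption{$\textsc{LargerDeterminant}(C)$}\label{alg:det}
\begin{algorithmic}
\Require An $\NC^0_k$ circuit $C=(f_1,\ldots,f_m)$ with at least $R$ non-parity outputs
\Ensure $y\notin\Range(C)$
\State $M\gets I$
\For{$R$ rounds}
  \If{$(M^{-1})_{S,S}>7$ for some $S$}
    \State $M\gets M+E_{S,S}$
  \Else
    \State Take any unassigned non-parity output $f_i$
    \State Choose $y_i\in\{\pm1\}$ to maximize $\det(M-y_iA_{f_i})$
    \State $M\gets M-y_iA_{f_i}$
  \EndIf
\EndFor
\State \Return $y$, with all unassigned bits set to $1$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For every constant $k\geq3$, $\NC^0_k$-\Avoid{} with $m\geq16^{k+3}n^{\lfloor k/2\rfloor}$ is solvable in deterministic polynomial time.
\end{theorem}

\begin{proof}
Parities are affine functions over $\F_2$. So if more than $n$ outputs are parities, Gaussian elimination finds a nonempty set of them whose product is constant, and we return a string that violates this relation. Otherwise there are at least $m-n\geq R$ non-parity outputs, and we run Algorithm~\ref{alg:det}.

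By Lemma~\ref{lem:det}, $M$ stays positive definite. Its entries are integer multiples of the constant $\eps/2^{2k+1}$ and have absolute value at most $R+1$. Thus all inverses and determinants can be computed exactly in polynomial time.

Suppose that the returned string $y$ equals $C(x)$ for some $x$. We follow the potential
\[
\Phi=M[x]-\log\det M
\]
through the run. Initially $\Phi=2N$. At all times, writing $\mu_j>0$ for the eigenvalues of $M$,
\[
\Phi=v(x)^{\top}Mv(x)+\sum_j(\mu_j-\log\mu_j)>0\,.
\]
However, every round decreases $\Phi$ by at least $\eps^2$.
\begin{itemize}
\item Adding $E_{S,S}$ increases $M[x]$ by $2$ and multiplies $\det M$ by $1+(M^{-1})_{S,S}>8$. So $\Phi$ drops by more than $1$.
\item Since $y_i=f_i(x)$, subtracting $y_iA_{f_i}$ decreases $M[x]$ by at least $50\eps^2$ (Lemma~\ref{lem:sign}). It decreases $\log\det M$ by at most $49\eps^2$ (Lemma~\ref{lem:det}).
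\end{itemize}
After $R$ rounds, $\Phi\leq2N-R\eps^2=0$, a contradiction.
\end{proof}

The trade-off between time and stretch from~\cite{GGNS23} follows, which completes the proof of Theorem~\ref{thm:two}.

\begin{corollary}
For every constant $k\geq3$ and all $m>n$, $\NC^0_k$-\Avoid{} is solvable in deterministic time $2^{O(n^{k-1}/m)}\poly(m)$. This is polynomial when $m\geq n^{k-1}/\log n$.
\end{corollary}

\begin{proof}
Since $\lfloor k/2\rfloor\leq k-2$, Theorem~\ref{thm:alg} applies whenever $m\geq16^{k+3}n^{k-2}$. For smaller $m$ we have $n=O(n^{k-1}/m)$, so we can afford to list the entire range.
\end{proof}

\begin{thebibliography}{KKMP21}

\bibitem[AIK06]{AIK06}
Benny Applebaum, Yuval Ishai, and Eyal Kushilevitz.
Cryptography in $\mathrm{NC}^0$.
\emph{SIAM Journal on Computing}, 36(4):845--888, 2006.

\bibitem[Bei26]{Bei26}
Jonatan Beiruty.
An improved bound for Bilu--Linial graph signings in deterministic polynomial time.
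arXiv:2612.00571, 2026.

\bibitem[BSS12]{BSS12}
Joshua Batson, Daniel A. Spielman, and Nikhil Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem[Chr14]{Chr14}
Paul Christiano.
Online local learning via semidefinite programming.
In \emph{STOC}, 2014. arXiv:1403.5287.

\bibitem[GGNS23]{GGNS23}
Karthik Gajulapalli, Alexander Golovnev, Satyajeet Nagargoje, and Sidhant Saraogi.
Range avoidance for constant-depth circuits: Hardness and algorithms.
In \emph{RANDOM}, 2023.

\bibitem[GLW22]{GLW22}
Venkatesan Guruswami, Xin Lyu, and Xiuhan Wang.
Range avoidance for low-depth circuits and connections to pseudorandomness.
In \emph{RANDOM}, 2022.

\bibitem[GLY25]{GLY25}
Venkatesan Guruswami, Xin Lyu, and Weiqiang Yuan.
Cell-probe lower bounds via semi-random CSP refutation: Simplified and the odd-locality case.
arXiv:2507.22265, 2025.

\bibitem[HLZ26]{HLZ26}
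Shengtang Huang, Xin Li, and Yan Zhong.
Range avoidance and remote point: New algorithms and hardness.
In \emph{ITCS}, 2026.

\bibitem[KKMP21]{KKMP21}
Robert Kleinberg, Oliver Korten, Daniel Mitropolsky, and Christos Papadimitriou.
Total functions in the polynomial hierarchy.
In \emph{ITCS}, 2021.

\bibitem[Kor21]{Kor21}
Oliver Korten.
The hardest explicit construction.
In \emph{FOCS}, 2021.

\bibitem[KPI25]{KPI25}
Oliver Korten, Toniann Pitassi, and Russell Impagliazzo.
Stronger cell probe lower bounds via local PRGs.
In \emph{FOCS}, 2025.

\bibitem[KS05]{KS05}
Peter Keevash and Benny Sudakov.
Set systems with restricted cross-intersections and the minimum rank of inclusion matrices.
\emph{SIAM Journal on Discrete Mathematics}, 18(4):713--727, 2005.

\bibitem[KS25]{KS25}
Neha Kuntewar and Jayalal Sarma.
Avoiding range via Turan-type bounds.
In \emph{RANDOM}, 2025. arXiv:2503.17114.

\bibitem[NW15]{NW15}
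Zipei Nie and Anthony Y. Wang.
Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry.
\emph{Journal of Combinatorial Theory, Series A}, 134:196--220, 2015.

\bibitem[RSW22]{RSW22}
Hanlin Ren, Rahul Santhanam, and Zhikun Wang.
On the range avoidance problem for circuits.
In \emph{FOCS}, 2022.

\bibitem[Val77]{Val77}
Leslie G. Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{MFCS}, 1977.

\end{thebibliography}

\appendix
\section{An Alternative Algorithm for \texorpdfstring{$k\geq4$}{k at least 4}}\label{sec:app}

The subspace-shrinking idea of~\cite{GGNS23} needs no branching when $k\geq4$, provided that the subspace contains vectors of monomials instead of inputs. We work over $\F_2$, and now let $d=\lceil k/2\rceil$. For $K\subseteq[n]$ and $u\in\F_2^K$, let $w_K(u)$ list the values at $u$ of all multilinear monomials of degree at most $d$, including the constant $1$. The next lemma is a special case of known bounds on Hilbert functions~\cite{KS05,NW15}, and we prove it directly.

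\begin{lemma}\label{lem:rank}
If $|K|\leq2d$ and $P\subseteq\F_2^K$ is nonempty, then $w_K(P)$ spans a space of dimension greater than $|P|/2$.
\end{lemma}

\begin{proof}
Fix $p\in P$, and take two antipodal points that are both within distance $d$ of $p$. The Hamming balls of radius $d$ around them cover the cube and share $p$. So one of them, with center $c$ say, contains more than half of $P$. For $|S|,|T|\leq d$, the polynomial $\prod_{j\in S}(u_j+c_j)$ equals $1$ at $c+\mathbf{1}_T$ exactly when $S\subseteq T$. These values form a triangular matrix with unit diagonal, so $w_K$ maps the ball to linearly independent vectors.
\end{proof}

\begin{theorem}
$\NC^0_k$-\Avoid{} is solvable in deterministic polynomial time when $m\geq D=\sum_{j\leq\lceil k/2\rceil}\binom nj$.
\end{theorem}

\begin{proof}
We maintain a linear subspace $W\subseteq\F_2^D$ that contains $w_{[n]}(x)$ for every $x$ consistent with the output bits fixed so far. Initially $W=\F_2^D$.

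Suppose that the next output $f$ reads the inputs in $K$. Let $\pi$ be the projection onto the monomials in these inputs, and let $P=\{u\in\F_2^K: w_K(u)\in\pi(W)\}$. Every consistent input restricts to a point of $P$, so we are done if $P$ is empty. Otherwise, fix the output to a value $b$ for which $P_b=P\cap f^{-1}(b)$ has size at most $|P|/2$, and replace $W$ by
\[
W'=\{z\in W:\pi(z)\in\operatorname{span}w_K(P_b)\}\,.
\]
This preserves the invariant. By Lemma~\ref{lem:rank}, $\dim\pi(W')\leq|P|/2<\dim\pi(W)$, so $W'\subsetneq W$. Unless we stop earlier, we therefore reach $W=\{0\}$ within $D$ steps. Since $w_{[n]}(x)\neq0$ for all $x$, no consistent input remains. Each step takes polynomial time by Gaussian elimination.
\end{proof}

For $k\geq4$ we have $D\leq n^{k-2}+1$. So this algorithm runs in polynomial time throughout the range $m\geq3n^{k-2}$ considered in~\cite{GGNS23}.

\end{document}
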